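\documentclass[english,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\matc}{\mathcal{C}}
\newcommand{\eqdef}{\stackrel{\triangle}{=}}
\newcommand{\dom}{\trianglerighteq}

\begin{document}

\title{A short proof of the upper bound for codes on odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dalai and Polyanskiy bounded the rate of codes on an odd cycle by the sum of Lov\'asz' bound and the first linear
programming bound for a non-integer alphabet size. Their proof relies on the construction of McEliece, Rodemich, Rumsey
and Welch and on the location of the roots of Krawtchouk polynomials. We give a self-contained proof, which estimates in
two ways how often two codewords agree on a few random coordinates. Its ingredients are the eigenvalues of the cycle, one
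count of subsets and the Cauchy--Schwarz inequality.

The argument does not depend on the symmetry of the cycle, and it gives a bound of the same form for every graph with an
edge.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite graph. For words $x,y\in V(G)^n$, let $d(x,y)$ be their Hamming distance if $x_i$ and $y_i$ are equal
or adjacent for every $i$, and let $d(x,y)=\infty$ otherwise. Joining distinct words at distance at most $d$ gives a graph
$G(n,d)$, whose independent sets are the codes of minimum distance greater than $d$. Their best asymptotic rate is
$$ R^*(G,\delta)\eqdef\limsup_{n\to\infty}\frac1n\log\alpha(G(n,\delta n))\,,\qquad 0\le\delta\le1\,. $$
Two special cases have well-known upper bounds:
\begin{enumerate}
\item For $\delta=1$ one gets the Shannon capacity~\cite{shannon}, and Lov\'asz~\cite{lovasz} proved that
$R^*(G,1)\le\log\theta_L(G)$. He also computed his $\theta$-function for the cycle $C_q$ of odd length $q\ge3$:
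\begin{equation}\label{eq:theta}
\theta_L(C_q)=\frac q{q'}\,,\qquad q'\eqdef 1+\frac1{\cos(\pi/q)}\,.
\end{equation}
\item For the clique $K_q$ one gets codes in Hamming space. The first bound of McEliece, Rodemich, Rumsey and
Welch (MRRW)~\cite{mrrw}, derived from Delsarte's linear program~\cite{delsarte}, reads in its $q$-ary form
$R^*(K_q,\delta)\le R_{LP1}(q,\delta)$. Here
\begin{align*}
R_{LP1}(q,\delta)&\eqdef H_q\left(\frac{(q-1)-(q-2)\delta-2\sqrt{(q-1)\delta(1-\delta)}}{q}\right),\\
H_q(x)&\eqdef x\log(q-1)-x\log x-(1-x)\log(1-x)
\end{align*}
for $\delta\le1-1/q$, and $R_{LP1}(q,\delta)\eqdef0$ for larger $\delta$.
\end{enumerate}
Dalai and Polyanskiy~\cite[Theorem 1]{dp} combined the two, showing that for every odd $q\ge3$ and every $\delta$
\begin{equation}\label{eq:main}
R^*(C_q,\delta)\le\log\theta_L(C_q)+R_{LP1}(q',\delta)\,.
\end{equation}
They use Fourier analysis to reach Delsarte's program with the real parameter $q'$. They then invoke the MRRW solution,
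together with results on the roots of Krawtchouk polynomials~\cite{is}. The later treatments~\cite{cdp,dp-typewriter} also
rest on the MRRW solution.

The contribution of this note is a direct proof of~\eqref{eq:main}, given in full in
Sections~\ref{sec:sums}--\ref{sec:odd}. We put a non-negative weight on pairs of codewords and ask how often a pair agrees
on $m$ random coordinates, where $m$ is a constant. Distinct codewords at finite distance do so with probability at most
$(1-\delta)^m$. A count of subsets shows that the weighted average is larger than this. Hence the pairs $(x,x)$ carry a
constant fraction of the weight, which forces the code to be small.

Part of the weight is Lov\'asz' matrix, as in~\cite{dp}. The other part is a square, as in the general scheme
of~\cite{mrrw,ns05}. The closest earlier argument is the proof of the binary MRRW bound by Linial and Loyfer~\cite{ll}, to
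whom we owe the idea that a very simple square suffices if it is multiplied by a polynomial of high degree. What we add is
the choice of the agreement probability as that polynomial. It replaces their asymptotic count of walks by an exact
formula, valid for all real $q'\ge2$. Section~\ref{sec:discussion} compares the proofs in more detail.

\section{Upper Bound for Codes on Cycles}

Fix an odd $q\ge3$ and a non-empty code $\matc\subseteq V(C_q)^n$. Write $[n]=\{1,\dots,n\}$, $\theta=q/q'$ and
$a=q'-1=1/\cos(\pi/q)$, and note that $a\ge1$.

\subsection{Sums over pairs of codewords}\label{sec:sums}
We work with the following functions of a pair of words:
$$ u_i(x,y)\eqdef\begin{cases}a,&x_i=y_i,\\-1,&x_i\ne y_i,\end{cases}\qquad\quad
u_S\eqdef\prod_{i\in S}u_i\quad(S\subseteq[n])\,, $$
with $u_\emptyset=1$. Write $f\dom g$ if $f-g$ is a linear combination of the $u_S$ with non-negative coefficients. Since
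\begin{equation}\label{eq:square}
u_i^2=a+(a-1)u_i
\end{equation}
and $a\ge1$, such combinations are closed under products. Thus a relation $f\dom g$ may be multiplied by any $h\dom0$.

Let $A$ be the adjacency matrix of $C_q$, and define
$$ P\eqdef I+\frac a2A\,,\qquad L(f)\eqdef\sum_{x,y\in\matc}(P^{\otimes n})_{x,y}\,f(x,y)\,. $$
The weight $(P^{\otimes n})_{x,y}$ is non-negative, equals $1$ if $x=y$, and vanishes if $d(x,y)=\infty$.

\begin{proposition}\label{prop:positive}
If $f\dom g$, then $L(f)\ge L(g)$. Moreover, $L(1)\ge|\matc|^2/\theta^n$.
\end{proposition}
\begin{proof}
The eigenvalues $2\cos(2\pi j/q)$ of $A$ lie in $[-2/a,2]$, because $q$ is odd. So both $P$ and $Q\eqdef aI-\frac a2A$ are
positive semidefinite. Comparing entries, we see that
\begin{equation}\label{eq:Q}
Q_{x_i,y_i}=P_{x_i,y_i}\,u_i(x,y)\,.
\end{equation}
Hence $L(u_S)=1_\matc^T(B_1\otimes\cdots\otimes B_n)1_\matc\ge0$, where $1_\matc$ is the indicator vector of $\matc$, and
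$B_i$ is $Q$ for $i\in S$ and $P$ otherwise. This proves the first claim.

The all-ones vector is an eigenvector of the positive semidefinite matrix $P^{\otimes n}$, with eigenvalue
$(1+a)^n=(q')^n$. Keeping only the component of $1_\matc$ along it gives $L(1)\ge(q')^n|\matc|^2/q^n$.
\end{proof}

\subsection{Agreement on random coordinates}
Fix integers $0\le r\le n$ and $1\le m\le n$. Let $p(x,y)$ be the probability that $x$ and $y$ agree on all coordinates of a
uniformly random $m$-element set $T\subseteq[n]$. Define
$$ K\eqdef\sum_{|S|=r}u_S\,,\qquad N\eqdef K(x,x)=\binom nr a^r\,. $$
For a set $S$ of size $r$, let $\pi_k$ be the probability that $|S\cap T|=k$. It equals
$\binom rk\binom{n-r}{m-k}/\binom nm$, whatever the choice of $S$.

\begin{proposition}\label{prop:count}
We have $K^2\dom N$ and
\begin{equation}\label{eq:w}
pK\dom wK\,,\qquad\text{where}\quad w\eqdef\frac1{(q')^m}\sum_{k=0}^m\pi_k\binom mk a^k\,.
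\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{eq:square}, $K^2\dom\sum_{|S|=r}u_S^2\dom\binom nr a^r=N$.

The indicator of agreement on $T$ is $e_T=\prod_{i\in T}\frac{1+u_i}{q'}$. It satisfies $e_Tu_i=a\,e_T$ for $i\in T$, so
\begin{equation}\label{eq:absorb}
e_T\,u_S=a^{|S\cap T|}\,e_T\,u_{S\setminus T}
=\frac{a^{|S\cap T|}}{(q')^m}\sum_{S':\;S'\setminus T=S\setminus T}u_{S'}\,.
\end{equation}
Sum this over all $S$ of size $r$ and discard the terms with $|S'|\ne r$. A set $S'$ of size $r$ with $|S'\cap T|=k$ arises
from exactly $\binom mk$ sets $S$, and each of them has $|S\cap T|=k$. Therefore
$$ e_TK\dom\frac1{(q')^m}\sum_{|S'|=r}\binom m{|S'\cap T|}a^{|S'\cap T|}\,u_{S'}\,. $$
Averaging over $T$ gives~\eqref{eq:w}.
\end{proof}

\subsection{Odd cycles}\label{sec:odd}
We can now prove the bound of Dalai and Polyanskiy.

\begin{theorem}\label{th:main}
For every odd $q\ge3$ and every $\delta\in[0,1]$,
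$$ R^*(C_q,\delta)\le\log\theta_L(C_q)+R_{LP1}(q',\delta)\,,\qquad q'=1+\frac1{\cos(\pi/q)}\,. $$
\end{theorem}
\begin{proof}
At $\delta=0$ the right-hand side is the trivial bound $\log q$. For $\delta\ge1-1/q'$ it is constant, while $R^*$ is
non-increasing. So assume $0<\delta\le1-1/q'$.

Let $\matc$ have minimum distance at least $\delta n$. Two distinct codewords with non-zero weight in $L$ differ in at
least $\delta n$ coordinates, so for them $p\le(1-\delta)^m$. Each pair $(x,x)$ contributes $N^2$ to $L(pK^2)$. Multiplying
\eqref{eq:w} by $K$ and applying Proposition~\ref{prop:positive}, we thus have
$$ w\,L(K^2)\le L(pK^2)\le(1-\delta)^mL(K^2)+|\matc|N^2\,. $$
The two propositions also give $L(K^2)\ge N|\matc|^2/\theta^n$. Consequently,
\begin{equation}\label{eq:finite}
|\matc|\le\frac{\theta^n\binom nr a^r}{w-(1-\delta)^m}\qquad\text{whenever } w>(1-\delta)^m\,.
\end{equation}

It remains to choose $r$ and $m$. Fix $m$ and $\rho\in(0,1)$, put $r=\lfloor\rho n\rfloor$ and let $n\to\infty$. Then
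$\pi_k\to\binom mk\rho^k(1-\rho)^{m-k}$. By the Cauchy--Schwarz inequality and the binomial theorem,
\begin{equation}\label{eq:cs}
\lim_{n\to\infty}w=\frac1{(q')^m}\sum_{k=0}^m\binom mk^2(a\rho)^k(1-\rho)^{m-k}\ge\frac{\sigma^m}{m+1}\,,
\end{equation}
where $\sigma\eqdef(\sqrt{a\rho}+\sqrt{1-\rho})^2/q'$. If $\sigma>1-\delta$, we can fix $m$ with
$\sigma^m/(m+1)>(1-\delta)^m$. The denominator in~\eqref{eq:finite} then has a positive limit, and we obtain
\begin{equation}\label{eq:rate}
R^*(C_q,\delta)\le\log\theta+H_{q'}(\rho)\,.
\end{equation}

To see when $\sigma>1-\delta$, write $1/q'=\cos^2\gamma$, $\delta=\sin^2\beta$ and $\rho=\sin^2\varphi$ with acute angles, so
that $\beta\le\gamma$. Then $\sigma=\cos^2(\gamma-\varphi)$, which exceeds $1-\delta=\cos^2\beta$ for
$\gamma-\beta<\varphi\le\gamma$. As $\varphi$ decreases to $\gamma-\beta$, the value $\rho$ in~\eqref{eq:rate} tends to
$$ \sin^2(\gamma-\beta)=\frac{\bigl(\sqrt{a(1-\delta)}-\sqrt\delta\bigr)^2}{q'}
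=\frac{a-(a-1)\delta-2\sqrt{a\delta(1-\delta)}}{q'}\,. $$
Since $a=q'-1$, this is the argument of $H_{q'}$ in $R_{LP1}(q',\delta)$. Finally, $\theta=\theta_L(C_q)$
by~\eqref{eq:theta}.
\end{proof}

\begin{remark}
The choice $r=0$, $m=1$ has $w=1/q'$. Then~\eqref{eq:finite} is the Plotkin-type bound
$|\matc|\le\theta^n/(\delta-1+1/q')$ for $\delta>1-1/q'$. For the pentagon, $\theta=q'=\sqrt5$.
\end{remark}

\subsection{Other graphs}
This subsection is not needed for Theorem~\ref{th:main}. It records that the cycle entered the argument only through the
matrices $P$ and $Q$.

Let $J$ be the all-ones matrix and $\succeq$ the positive semidefinite order. Recall that $\theta_L(G)$ is the minimum of
$\max_vD_{v,v}$ over symmetric matrices $D\succeq J$ that vanish on the edges of the complement $\bar G$. Szegedy's variant
$\theta_z(G)$~\cite{szegedy} also requires the entries of $D$ to be non-negative.

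\begin{proposition}\label{prop:general}
For every graph $G$ with at least one edge and every $\delta\in(0,1]$,
$$ R^*(G,\delta)\le\log\theta_z(G)+R_{LP1}(\theta_L(\bar G),\delta)\,. $$
\end{proposition}
\begin{proof}
Put $\theta=\theta_z(G)$, $q'=\theta_L(\bar G)$ and $a=q'-1$. Let $D$ and $D'$ attain $\theta$ and $q'$, respectively. By
increasing diagonal entries we may assume that both have constant diagonal. The matrix $U=D'-J\succeq0$ equals $a$ on the
diagonal and $-1$ on the edges of $G$, and its $2\times2$ principal minor on an edge shows that $a\ge1$.

Let $P=D/\theta$ and let $Q$ be the entrywise product of $P$ and $U$. Then $P$ has non-negative entries and unit diagonal,
and it vanishes on the edges of $\bar G$. So~\eqref{eq:Q} holds. We have $Q\succeq0$ by the Schur product theorem, and
$P^{\otimes n}\succeq\theta^{-n}J^{\otimes n}$ because $P\succeq J/\theta\succeq0$. Hence Proposition~\ref{prop:positive}
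holds for codes in $V(G)^n$. The proofs of Proposition~\ref{prop:count} and, for $\delta>0$, of Theorem~\ref{th:main} apply
unchanged.
\end{proof}

If $G$ is vertex-transitive and edge-transitive, then $\theta_L(\bar G)=|V(G)|/\theta_L(G)$~\cite{lovasz}, and $\theta_L(G)$
is attained by a matrix with non-negative entries~\cite[Section IV]{cdp}. For such graphs Proposition~\ref{prop:general} is
the upper bound of Cullina, Dalai and Polyanskiy~\cite{cdp}.

\section{Comparison and discussion}\label{sec:discussion}

Proposition~\ref{prop:positive} is a matrix form of the reduction in~\cite{dp}, with the identity~\eqref{eq:Q} in place of
the Fourier transforms of spheres in~\cite{dp} and the eigenspace projectors in~\cite{cdp}. The larger saving is in the part
which those papers import from~\cite{mrrw}. That part needs the orthogonality of Krawtchouk polynomials, the
Christoffel--Darboux formula and the asymptotics of the smallest root, all for a real parameter. Here
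Proposition~\ref{prop:count} and inequality~\eqref{eq:cs} do its work. Our $K$ is in fact the Krawtchouk polynomial of degree
$r$ in the Hamming distance, and $(p-(1-\delta)^m)K^2$ is a feasible solution of the dual linear program when
$w>(1-\delta)^m$, but the proof uses neither description.

Since $C_3=K_3$, any proof of~\eqref{eq:main} includes a proof of the ternary MRRW bound. It is therefore natural to compare
also with the simplified proofs known for Hamming space. The spectral proofs~\cite{ft,bn,ns09} trade the smallest root for the
largest eigenvalue of a Hamming ball or of a tridiagonal matrix. They need a Perron eigenvector and an asymptotic estimate of
its eigenvalue, whereas all coefficients of $K$ are $1$ and $w$ is explicit. Alrabiah and Guruswami~\cite{ag} derive the binary
bound, and improvements of it, from the pretty good measurement. They use a quantum data processing inequality and the strong
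converse for classical--quantum channels.

Linial and Loyfer~\cite{ll} avoid eigenvalues in the binary case. At Hamming distance $t$ their multiplier is
$(n-2t)^m-(n-2d)^m$, where $d$ is the minimum distance and $m$ is odd and grows with $n$. Parity forces them to use two
adjacent levels of the cube, and they estimate the number of $m$-step walks between these levels. For $q'>2$ the walks would
acquire weights and a third kind of step, coming from the term $(a-1)u_i$ in~\eqref{eq:square}. In contrast,
\eqref{eq:absorb} says that multiplication by $e_T$ replaces $S\cap T$ by an arbitrary subset of $T$ in a single step. So there
are no walks to count, one level suffices, and the alphabet size appears only in the factor $a^k/(q')^m$. The MRRW curve comes
from the square $\binom mk^2$ in~\eqref{eq:cs}, in which one factor counts the old subset of $T$ and the other the new one.

In Hamming space, the sum of $p$ over pairs of codewords is a normalized binomial moment of the distance distribution, a
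classical quantity studied by linear programming in~\cite{ab}. Our use of it reproves~\eqref{eq:main} without improving the
exponent. In particular, we do not address the question, raised in~\cite{dp}, of whether the second linear programming bound
can replace the first.

\end{document}
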